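\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ti}{\tilde}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hR}{\hat{\mathscr{R}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title{Tame paths and the resurgence of formal solutions\\
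of nonlinear differential and difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Kamimoto's theorem on the
resurgence of formal solutions of nonlinear systems of differential and
difference equations, including his description of the singular points.
We use a class of paths that is stable under the splitting by which a
convolution product is continued. Along these paths convolution obeys the
same inequality as in a disc, and the theorem follows by Cauchy's method of
majorants. Kamimoto's estimate for iterated convolutions is recovered as a
by-product.
\end{abstract}

\section{Introduction}\label{sec:1}

\'Ecalle's theory of resurgence \cite{E} studies a divergent series
$\ph(x)=\sum_{j\ge1}\ph_jx^{-j}$ through its Borel transform
\[
\hat\ph(\xi):=\sum_{j\ge1}\ph_j\frac{\xi^{j-1}}{(j-1)!}.
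\]
The series $\ph$ is called \emph{resurgent} if $\hat\ph$ converges near $0$
and is endlessly continuable \cite{CNP,KS}. This means that, for each $L>0$,
there is a finite set such that $\hat\ph$ can be continued along every
Lipschitz path of length less than $L$ that starts at $0$ and thereafter
avoids this set. The Borel transform turns products into convolutions,
\[
f*g(\xi):=\int_0^\xi f(w)\,g(\xi-w)\,dw,
\]
so nonlinear problems require control of the analytic continuation of $f*g$.
The symmetrically contractible paths of \cite{E} serve this purpose.
Sauzin \cite{S1} produced them by the flow of a non-autonomous vector field,
and in \cite{S2} he estimated products of arbitrarily many factors, for
singular points in a closed discrete set stable under addition. These
results were extended to discrete filtered sets in \cite{OD} and \cite{KS}.
A geometric construction of the Riemann surface of a convolution product was
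given recently in \cite{N}.

We are concerned with the systems
\begin{align}
\frac{d\Phi}{dx}&=F(x^{-1},\Phi),\label{1.1}\\
\Phi(x+1)-\Phi(x)&=F(x^{-1},\Phi(x)),\label{1.2}
\end{align}
where $F\in\C^n\{x^{-1},\Phi\}$, $F(0,0)=0$, and the matrix
$A:=\partial_\Phi F(0,0)$ is invertible. The resurgence of their formal
solutions goes back to \'Ecalle. It was studied under non-resonance
conditions in \cite{Co} and \cite{BK}, and Kamimoto \cite{K} proved it in
general:

\begin{thm}\label{thm:1.1}
Each of the systems \eqref{1.1} and \eqref{1.2} has a unique formal solution
$\Phi\in x^{-1}\C^n[[x^{-1}]]$, and every entry of $\Phi$ is resurgent.
\end{thm}

The purpose of this article is to give a simpler proof. We obtain the
theorem in the precise form of \cite[Theorems 7.4 and 7.5]{K}, which locates
the singular points of $\hat\Phi$; see Theorem~\ref{thm:5.3}.

The difficulty is the following. The estimates of \cite{S2,KS} bound a
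convolution product at distance $\de$ from the singular points in terms of
its factors at a smaller distance $\de'$. Solving \eqref{1.1} in the Borel
plane requires infinitely many convolutions, alternating with
multiplications by a meromorphic matrix, and one cannot afford such a loss at
each step. In \cite{K} this is overcome by expanding $\hat\Phi$ over
decorated trees and treating each tree in one piece. Its contribution is
written as an integration current on a product of Riemann surfaces, the
current is deformed by a hierarchy of flows, the Jacobian determinant of the
deformation is estimated, and the trees are counted.

We remove the loss instead. Call a path \emph{$K$-tame} if, after a short
initial arc, its speed is at most $K$ times its distance to the singular
points and the origin. A $K$-tame path splits into sums of two $K$-tame
paths, \emph{with the same $K$}, and the lengths of the initial arcs add up.
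This length can therefore play the part that $|\xi|$ plays in a disc. The
result is a submultiplicative estimate for the convolution of two functions
(Theorem~\ref{thm:3.4}), after which Theorem~\ref{thm:1.1} reduces to the
implicit function theorem for one scalar equation. No trees, currents,
determinants or Riemann surfaces are needed.

Several ingredients come from earlier work. Lemma~\ref{lmm:4.2} is the
contour deformation of \cite{E} and \cite{S1}. The differential equation
\eqref{4.2} is a variant of the one in \cite{S1}, lifted to $\R\times\C$ as
in \cite{KS,K}. That the ratio of speed to distance does not increase under
such a splitting is the content of \cite[(6.2)]{K}, where it is a step in the
estimates for a tree. The new point is to use this ratio, together with the
length of the initial arc, to define the norms. We prove everything that we
use from these sources.

The article is organized as follows.
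\begin{enumerate}[--]
\item Section~\ref{sec:2} recalls discrete filtered sets and
$\Om$-continuable functions.
\item Section~\ref{sec:3} defines tame paths and states the key estimate,
Theorem~\ref{thm:3.4}.
\item Section~\ref{sec:4} splits a tame path and proves that estimate.
\item Section~\ref{sec:5} applies it to \eqref{1.1} and \eqref{1.2}.
\item Section~\ref{sec:6}, which is not needed for Theorem~\ref{thm:1.1},
derives the other main result of \cite{K}, the estimate for iterated
convolutions.
\end{enumerate}

\section{Preliminaries}\label{sec:2}

The definitions of this section are those of \cite{KS,K}. We equip
$\R\times\C$ with the norm $|(\la,\xi)|:=\max\{|\la|,|\xi|\}$. The Euclidean
norm used there gives the same allowed paths, and changes the parameter $\de$
below by a factor of at most $\sqrt2$.

\begin{dfn}\label{dfn:2.1}
A \emph{discrete filtered set} (d.f.s.) is a nondecreasing family
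$\Om=(\Om_L)_{L\ge0}$ of finite subsets of $\C$ with $\Om_L=\emptyset$ for
some $L>0$. We put
\[
\cS_\Om:=\{(\la,\om)\mid\la\ge0,\ \om\in\Om_\la\},\qquad
\cS^0_\Om:=\cS_\Om\cup\{(0,0)\},\qquad
d_\Om:=\dist(\,\cdot\,,\cS_\Om),
\]
with $d_\Om=+\infty$ if $\cS_\Om$ is empty. The \emph{sum} $\Om*\Om'$ is the
d.f.s.\ determined by
\begin{equation}\label{2.1}
\cS^0_{\Om*\Om'}=\cS^0_\Om+\cS^0_{\Om'}.
\end{equation}
We write $\Om^{*k}$ for the sum of $k$ copies of $\Om$, and
$\Om^{*\infty}_L:=\bigcup_{k\ge1}\Om^{*k}_L$.
\end{dfn}

For each $L$ this union is stationary. Thus $\Om^{*\infty}$ is a d.f.s., and
$\Om^{*\infty}*\Om^{*\infty}=\Om^{*\infty}$.

By a \emph{path} we mean a Lipschitz map $\ga:[0,2]\to\C$ with $\ga(0)=0$.
We set
\[
L_\ga(t):=\int_0^t|\ga'|,\qquad L(\ga):=L_\ga(2),\qquad
\ti\ga(t):=\big(L_\ga(t),\ga(t)\big).
\]
Then $|\ti\ga|=L_\ga$, and $|\ti\ga'|=|\ga'|$ almost everywhere. If a germ
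$f\in\C\{\xi\}$ can be continued along $\ga$, we write $f[\ga]$ for the value
of the continuation at the endpoint. This value does not depend on the
parametrization.

\begin{dfn}\label{dfn:2.2}
Let $\Pi_\Om^{\de,L}$ be the set of paths $\ga$ with $L(\ga)\le L$ and
$d_\Om(\ti\ga(t))\ge\de$ for all $t$. A path is \emph{$\Om$-allowed} if it
lies in $\Pi_\Om^{\de,L}$ for some $\de,L>0$. A germ $f\in\C\{\xi\}$ is
\emph{$\Om$-continuable} if it can be continued along every $\Om$-allowed
path. We denote the space of such germs by $\hR_\Om$ and put
\[
\|f\|_\Om^{\de,L}:=\sup\big\{\,|f[\ga]|\ \big|\ \ga\in\Pi_\Om^{\de,L}\big\}.
\]
A series $\ph$ is \emph{$\Om$-resurgent} if $\hat\ph\in\hR_\Om$.
\end{dfn}

An $\Om$-resurgent series is resurgent, since a path of length less than $L$
that avoids $\Om_L$ after its starting point is $\Om$-allowed. We shall use
Weierstrass's theorem in the following form.

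\begin{lmm}\label{lmm:2.3}
If $f_k\in\hR_\Om$ and $\sum_k\|f_k\|_\Om^{\de,L}<\infty$ for all $\de,L>0$,
then $\sum_kf_k$ converges uniformly near $0$ to an element of $\hR_\Om$.
\end{lmm}

\begin{proof}
Let $\ga\in\Pi_\Om^{2\eps,L}$. Following $\ga$ up to time $t$ and then a
segment of length at most $\eps$ gives a path in $\Pi_\Om^{\eps,L+\eps}$.
Hence the continuation of $f_k$ at time $t$ is holomorphic in the disc
$|\xi-\ga(t)|<\eps$, and is bounded there by $\|f_k\|_\Om^{\eps,L+\eps}$.
The series thus converges uniformly on each of these discs. For nearby values
of $t$ the sums agree on the overlap, because their terms do. They therefore
continue $\sum_k f_k$ along $\ga$.
\end{proof}

\section{Convolution along tame paths}\label{sec:3}

Fix $\rho>0$. From now on every d.f.s.\ is assumed to satisfy
$\Om_{2\rho}=\emptyset$, a condition preserved by sums. We put
\[
\eta_\Om(\ze):=\dist(\ze,\cS^0_\Om)=\min\{|\ze|,d_\Om(\ze)\}
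\qquad(\ze\in\R\times\C).
\]
This function is $1$-Lipschitz, and \eqref{2.1} gives
\begin{equation}\label{3.1}
\eta_{\Om*\Om'}(\ze_1+\ze_2)\le\eta_\Om(\ze_1)+\eta_{\Om'}(\ze_2).
\end{equation}

\begin{dfn}\label{dfn:3.1}
Let $K>0$. A path $\ga$ is \emph{$K$-tame} for $\Om$ if
\[
r(\ga):=L_\ga(1)\le\rho
\qquad\text{and}\qquad
|\ga'(t)|\le K\,\eta_\Om(\ti\ga(t))\quad\text{for a.e.\ }t\in[1,2].
\]
The set of these paths is denoted by $\Ga_\Om^K$.
\end{dfn}

Tame paths and allowed paths are the same up to parametrization:

\begin{lmm}\label{lmm:3.2}
\leavevmode
\begin{enumerate}[\rm(i)]
\item If $\ga\in\Ga_\Om^K$, then $L(\ga)\le e^Kr(\ga)$ and
$d_\Om(\ti\ga(t))\ge\rho e^{-K}$ for all $t$.
\item Every path in $\Pi_\Om^{\de,L}$ can be reparametrized so as to lie in
$\Ga_\Om^K$, where $K=L/\min\{\rho,\de\}$.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) On $[1,2]$ we have $L_\ga'\le KL_\ga$ a.e., which gives the first bound.
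For the second we may assume $\cS_\Om\ne\emptyset$. The Lipschitz function
$d:=d_\Om\circ\ti\ga$ is at least $\rho$ on $[0,1]$, because
$\Om_{2\rho}=\emptyset$. On $[1,2]$ it satisfies $|d'|\le|\ga'|\le Kd$ a.e.
Hence $d\ge\rho e^{-K}$.

(ii) If $L(\ga)\le\rho$, run through $\ga$ during $[0,1]$ and then stay at
its endpoint. Otherwise, run through the initial arc of length $\rho$ during
$[0,1]$, and through the rest at constant speed during $[1,2]$. On $[1,2]$
the speed is then at most $L$, while
$\eta_\Om(\ti\ga)\ge\min\{\rho,\de\}$.
\end{proof}

\begin{nota}\label{nota:3.3}
For $f\in\hR_\Om$ and an integer $k\ge1$, let $N^K_{\Om,k}(f)$ be the least
constant $N$ such that
\begin{equation}\label{3.2}
|f[\ga]|\le N\,\frac{\big(e^Kr(\ga)\big)^{k-1}}{(k-1)!}
\qquad\text{for all }\ga\in\Ga_\Om^K,
\end{equation}
where $0^0=1$. We put $N^K_{\Om,k}(f)=+\infty$ if there is no such constant.
\end{nota}

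Clearly $N^K_{\Om,k}$ is a seminorm on the subspace where it is finite. Our
key estimate is the following.

\begin{thm}\label{thm:3.4}
If $f\in\hR_\Om$ and $g\in\hR_{\Om'}$, then $f*g\in\hR_{\Om*\Om'}$. Moreover,
for all $K>0$ and $p,q\ge1$ such that both factors on the right are finite,
\[
N^K_{\Om*\Om',\,p+q}(f*g)\le N^K_{\Om,p}(f)\,N^K_{\Om',q}(g).
\]
\end{thm}

The first assertion is known \cite{OD,KS}. What matters is that the same $K$
appears on both sides of the inequality. Both assertions are proved in the
next section.

\section{Splitting of a tame path}\label{sec:4}

\begin{prp}\label{prp:4.1}
Let $\ga\in\Ga^K_{\Om*\Om'}$ and $r:=r(\ga)$. There are paths
$\al_s\in\Ga_\Om^K$ and $\be_s\in\Ga_{\Om'}^K$ $(0\le s\le1)$ with
$\al_0=0$, $\al_1=\ga$ and
\[
\ti\al_s+\ti\be_s=\ti\ga,\qquad r(\al_s)=sr,\qquad r(\be_s)=(1-s)r,
\]
such that, for all $s_1,s_2$ and $t$,
\begin{equation}\label{4.1}
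|\al_{s_1}(t)-\al_{s_2}(t)|\le e^Kr\,|s_1-s_2|.
\end{equation}
\end{prp}

\begin{proof}
If $r=0$, then $\ga=0$ by Lemma~\ref{lmm:3.2}(i), and we take
$\al_s=\be_s=0$. Let $r>0$. By the same lemma,
$\mu(t):=\eta_{\Om*\Om'}(\ti\ga(t))$ is positive on $[1,2]$. Define
$\ze_s:[0,2]\to\R\times\C$ by $\ze_s:=s\ti\ga$ on $[0,1]$, and on $[1,2]$ by
the differential equation
\begin{equation}\label{4.2}
\ze_s'=\theta(t,\ze_s)\,\ti\ga'(t),\qquad
\theta(t,\ze):=\min\Big\{1,\frac{\eta_\Om(\ze)}{\mu(t)}\Big\}.
\end{equation}
The right-hand side is bounded and measurable in $t$. It is $K$-Lipschitz in
$\ze$, since $|\ti\ga'|\le K\mu$. By the Cauchy--Lipschitz theorem in
integral form, there is a unique Lipschitz solution on $[1,2]$. As
$|\ti\ga(1)|=r$, Gronwall's lemma gives
$|\ze_{s_1}-\ze_{s_2}|\le e^Kr|s_1-s_2|$. We have $\theta(t,0)=0$, and
$\theta(t,\ti\ga(t))=1$ because $\eta_\Om\ge\eta_{\Om*\Om'}$. So $\ze_0=0$
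and $\ze_1=\ti\ga$ by uniqueness.

Let $\al_s$ be the $\C$-component of $\ze_s$, and put $\be_s:=\ga-\al_s$.
Almost everywhere on $[0,2]$, $\ze_s'$ is $\ti\ga'=(|\ga'|,\ga')$ multiplied
by a number in $[0,1]$. Hence $\ti\al_s=\ze_s$ and $\ti\be_s=\ti\ga-\ze_s$,
which also gives the values of $r(\al_s)$ and $r(\be_s)$. Finally, a.e.\ on
$[1,2]$,
\begin{align*}
|\al_s'|&\le K\theta\mu\le K\,\eta_\Om(\ti\al_s),\\
|\be_s'|&\le K(1-\theta)\mu=K\max\{0,\,\mu-\eta_\Om(\ti\al_s)\}
\le K\,\eta_{\Om'}(\ti\be_s),
\end{align*}
where the last step is \eqref{3.1}. Thus both paths are $K$-tame.
\end{proof}

A splitting yields the continuation of a convolution product in the classical
way (cf.\ \cite{E,S1}).

\begin{lmm}\label{lmm:4.2}
In the situation of Proposition~\ref{prp:4.1}, let $f\in\hR_\Om$ and
$g\in\hR_{\Om'}$. Then $f*g$ can be continued along $\ga$, and
\begin{equation}\label{4.3}
(f*g)[\ga]=\int_0^1f[\al_s]\,g[\be_s]\,\partial_s\al_s(2)\,ds.
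\end{equation}
\end{lmm}

\begin{proof}
By Lemma~\ref{lmm:3.2}(i), $f$ can be continued along $\al_s$ and $g$ along
$\be_s$. Let $f_{s,t}$ and $g_{s,t}$ be the resulting germs at $\al_s(t)$ and
$\be_s(t)$. By \eqref{4.1}, a finite chain of discs that carries the
continuation along $\al_s$ also carries it along $\al_{s'}$ for $s'$ near
$s$. So $f_{s',t'}$ is the germ of $f_{s,t}$ at $\al_{s'}(t')$ whenever
$(s',t')$ is near $(s,t)$, and likewise for $g$. By compactness, all these
germs converge in discs of a common radius $2\eps>0$.

For $|z-\ga(t)|<\eps$, put $w(s,t):=\al_s(t)+s(z-\ga(t))$. Then
$z-w=\be_s(t)+(1-s)(z-\ga(t))$, so the formula
\[
\chi_t(z):=\int_0^1f_{s,t}(w)\,g_{s,t}(z-w)\,\partial_sw\,ds
\]
defines a holomorphic function of $z$, and $\chi_0=f*g$. For fixed $z$, it is
the integral of a branch of $f(w)g(z-w)\,dw$ over the Lipschitz contour
$s\mapsto w(s,t)$, which runs from $0$ to $z$. When $t$ varies subject to
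$|z-\ga(t)|<\eps$, the contour is deformed with fixed endpoints and the
branch varies continuously. By Cauchy's theorem, $\chi_t(z)$ is locally
constant in $t$. Hence $(\chi_t)$ is the continuation of $f*g$ along $\ga$.
Taking $t=2$ and $z=\ga(2)$ gives \eqref{4.3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3.4}]
Lemmas~\ref{lmm:3.2}(ii) and~\ref{lmm:4.2} show that
$f*g\in\hR_{\Om*\Om'}$. Let $\ga\in\Ga^K_{\Om*\Om'}$ and $R:=e^Kr(\ga)$.
By \eqref{4.1}, \eqref{4.3} and Euler's beta integral,
\begin{equation}\label{4.4}
\begin{split}
|(f*g)[\ga]|
&\le R\int_0^1|f[\al_s]|\,|g[\be_s]|\,ds\\
&\le N^K_{\Om,p}(f)\,N^K_{\Om',q}(g)
\int_0^1\frac{(sR)^{p-1}}{(p-1)!}\,\frac{((1-s)R)^{q-1}}{(q-1)!}\,R\,ds\\
&=N^K_{\Om,p}(f)\,N^K_{\Om',q}(g)\,\frac{R^{p+q-1}}{(p+q-1)!}.
\end{split}
\end{equation}
This is the required inequality.
\end{proof}

\section{Application to differential and difference equations}\label{sec:5}

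We treat the two systems together. Put
\[
P(\xi):=-\xi I-A\quad\text{for \eqref{1.1}},\qquad
P(\xi):=(e^{-\xi}-1)I-A\quad\text{for \eqref{1.2}}.
\]
In both cases $\det P$ is entire and $\det P(0)\ne0$. Hence
\begin{equation}\label{5.1}
\Om_L:=\{\om\in\C\mid\det P(\om)=0,\ |\om|\le L\}
\end{equation}
defines a d.f.s. We choose $\rho$ with $\Om_{2\rho}=\emptyset$ and set
$\Theta:=\Om^{*\infty}$. Explicitly, $\Theta_L$ consists of the sums
$\om_1+\dots+\om_j$ $(j\ge1)$ of zeros of $\det P$ with
$|\om_1|+\dots+|\om_j|\le L$. Since $\Theta*\Theta=\Theta$, the space
$\hR_\Theta$ is stable under convolution by Theorem~\ref{thm:3.4}. We use the
maximum norm on $\C^n$, and apply seminorms to vectors by taking the maximum
over the entries.

\begin{lmm}\label{lmm:5.1}
Multiplication by $P^{-1}$ preserves $(\hR_\Theta)^n$. For every $K>0$ there
is $M>0$ such that $N^K_{\Theta,k}(P^{-1}f)\le M\,N^K_{\Theta,k}(f)$ for all
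$k\ge1$ and $f\in(\hR_\Theta)^n$.
\end{lmm}

\begin{proof}
Let $\om$ be a zero of $\det P$, and let $|\xi|\le\la$. The point
$(\max\{\la,|\om|\},\om)$ lies in $\cS_\Theta$, and
$|\om|-\la\le|\om-\xi|$. Therefore $d_\Theta(\la,\xi)\le|\xi-\om|$. It
follows that the paths of $\Pi_\Theta^{\de,L}$ stay in the compact set of
those $\xi$ with $|\xi|\le L$ whose distance to the zeros of $\det P$ is at
least $\de$. The matrix $P^{-1}$ is holomorphic near this set, which proves
the first assertion. By Lemma~\ref{lmm:3.2}(i), we can take for $M$ a bound
for the operator norm of $P^{-1}$ on this set, with $\de=\rho e^{-K}$ and
$L=\rho e^K$.
\end{proof}

Write
\[
F(z,y)-Ay=\sum_{m,\ell}G_{m,\ell}\,z^my^\ell,\qquad G_{m,\ell}\in\C^n.
\]
Here and below, the sum runs over the pairs
$(m,\ell)\in\Z_{\ge0}\times\Z_{\ge0}^n$ with $m\ge1$ or $|\ell|\ge2$.
The Borel transform sends $x^{-1}$ to the constant function $\one$. It turns
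$d/dx$ into multiplication by $-\xi$, and the shift $x\mapsto x+1$ into
multiplication by $e^{-\xi}$. For $\Phi\in x^{-1}\C^n[[x^{-1}]]$, either
system is thus equivalent to the equation
\begin{equation}\label{5.2}
\hat\Phi=P^{-1}\sum_{m,\ell}G_{m,\ell}\,\one^{*m}*\hat\Phi^{*\ell}
\end{equation}
in $\C^n[[\xi]]$, where
$\hat\Phi^{*\ell}:=(\hat\Phi^{(1)})^{*\ell_1}*\dots*(\hat\Phi^{(n)})^{*\ell_n}$
and factors with exponent $0$ are omitted. Each term of the sum that involves
$\hat\Phi$ has at least two factors. So two solutions that agree modulo
$\xi^j$ $(j\ge0)$ agree modulo $\xi^{j+1}$, and \eqref{5.2} has at most one
solution.

To construct the solution, we introduce an indeterminate $\tau$ and require
\begin{equation}\label{5.3}
\sum_{k\ge1}\tau^k\phi_k
=P^{-1}\sum_{m,\ell}G_{m,\ell}\,(\tau\one)^{*m}*
\Big(\sum_{k\ge1}\tau^k\phi_k\Big)^{*\ell}.
\end{equation}
Give degree $1$ to $\one$ and degree $j$ to the entries of $\phi_j$. The
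coefficient of $\tau^k$ on the right is $P^{-1}$ times a finite linear
combination of convolution products of total degree $k$. These involve only
$\one$ and $\phi_1,\dots,\phi_{k-1}$. Hence \eqref{5.3} determines the
$\phi_k$ recursively, and by induction $\phi_k\in(\hR_\Theta)^n$ and
$\phi_k=O(\xi^{k-1})$. The latter property allows us to put $\tau=1$, so
\[
\hat\Phi:=\sum_{k\ge1}\phi_k\in\C^n[[\xi]]
\]
solves \eqref{5.2}.

\begin{lmm}\label{lmm:5.2}
For every $K>0$ there is $B>0$ such that $N^K_{\Theta,k}(\phi_k)\le B^k$ for
all $k\ge1$.
\end{lmm}

\begin{proof}
With $M$ as in Lemma~\ref{lmm:5.1}, consider the scalar equation
\[
u=M\sum_{m,\ell}|G_{m,\ell}|\,\tau^mu^{|\ell|}.
\]
The right-hand side converges near $(\tau,u)=(0,0)$ and vanishes there,
together with its derivative in $u$. By the implicit function theorem there
is a convergent solution $u=\sum_{k\ge1}u_k\tau^k$, so $|u_k|\le B^k$ for
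some $B$. The recursion for $u_k$ is obtained from the one for $\phi_k$ by
replacing $P^{-1}$ by $M$, $G_{m,\ell}$ by $|G_{m,\ell}|$, $\one$ by $1$,
each entry of $\phi_j$ by $u_j$, and convolution by multiplication. Since
$N^K_{\Theta,1}(\one)=1$, Theorem~\ref{thm:3.4} and Lemma~\ref{lmm:5.1} give
$N^K_{\Theta,k}(\phi_k)\le u_k$ by induction on $k$.
\end{proof}

Given $\de,L>0$, take $K=L/\min\{\rho,\de\}$. Lemmas~\ref{lmm:3.2}(ii)
and~\ref{lmm:5.2} yield
\[
\|\phi_k\|_\Theta^{\de,L}\le B^k\,\frac{(\rho e^K)^{k-1}}{(k-1)!}
\qquad(k\ge1).
\]
By Lemma~\ref{lmm:2.3}, $\sum_k\phi_k$ converges uniformly near $0$ to an
element of $(\hR_\Theta)^n$, whose Taylor series is $\hat\Phi$. We have
proved the following result, and with it Theorem~\ref{thm:1.1}.

\begin{thm}\label{thm:5.3}
Each of the systems \eqref{1.1} and \eqref{1.2} has a unique formal solution
$\Phi\in x^{-1}\C^n[[x^{-1}]]$. Every entry of $\Phi$ is
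$\Om^{*\infty}$-resurgent, where $\Om$ is the d.f.s.\ \eqref{5.1}.
\end{thm}

\section{Estimates for iterated convolutions}\label{sec:6}

Although trees were not needed above, the same splitting also gives
\cite[Theorem 3.9]{K}. Let $\Om$ be any d.f.s., and let $T$ be a finite
rooted tree with root $\hat v$. For a vertex $v$, let $T_v$ be the subtree
with root $v$, let $k_v$ and $w_v$ be its numbers of vertices and of leaves,
and let $V_v^1$ be the set of children of $v$. Put $\Om_v:=\Om^{*w_v}$ and
\[
\Delta_T:=\Big\{(s_v)_{v\in T}\ \Big|\ s_{\hat v}=1,\ \
s_v\ge0\ \text{ and }\sum_{u\in V_v^1}s_u\le s_v\ \text{ for all }v\Big\}.
\]
Given entire functions $f_v$ and germs $\ph_v\in\hR_{\Om_v}$, define,
starting from the leaves,
\[
\psi_v:=\ph_v\cdot(f_v*\psi_{u_1}*\dots*\psi_{u_j}),
\qquad V_v^1=\{u_1,\dots,u_j\}.
\]
We denote the empty d.f.s.\ by $\emptyset$. It is the unit for $*$, and
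$\|f\|_\emptyset^{\de,L}=\max_{|\xi|\le L}|f(\xi)|$ for entire $f$.

\begin{thm}\label{thm:6.1}
For all $\de,L>0$ there are $c,\de'>0$, depending only on $\Om$, $\de$ and
$L$, such that for every tree $T$ with $k$ vertices and all data $f_v,\ph_v$
as above, $\psi_{\hat v}\in\hR_{\Om_{\hat v}}$ and
\[
\|\psi_{\hat v}\|_{\Om_{\hat v}}^{\de,L}\le\frac{c^{k-1}}{(k-1)!}
\sup_{s\in\Delta_T}\prod_{v\in T}
\|\ph_v\|_{\Om_v}^{\de',s_vL}\,\|f_v\|_\emptyset^{\de',s_vL}.
\]
\end{thm}

\begin{proof}
Choose $\rho$ with $\Om_{2\rho}=\emptyset$, and put
$K:=L/\min\{\rho,\de\}$, $c:=\rho e^K$ and $\de':=\rho e^{-K}$. If $v$ is not
a leaf, then $\Om_v$ is the sum of the $\Om_u$ with $u\in V_v^1$. So
$\psi_v\in\hR_{\Om_v}$ for all $v$, by Theorem~\ref{thm:3.4} and induction.

Say that a germ is \emph{of type $(p,a)$} for a given d.f.s.\ if it satisfies
\eqref{3.2} with $k=p$ and with $N$ replaced by $a(L(\ga))$, where $a$ is a
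nonnegative function. In Proposition~\ref{prp:4.1} we have
$L(\al_s)+L(\be_s)=L(\ga)$. The computation \eqref{4.4} therefore shows that
the convolution of germs of types $(p,a)$ and $(q,b)$ is of type
\[
\Big(p+q,\ \la\mapsto\sup_{\la_1+\la_2=\la}a(\la_1)\,b(\la_2)\Big)
\]
for the sum of the two d.f.s. Consider the nondecreasing functions
\[
a_v(\la):=\sup_{s\in\Delta_{T_v}}\prod_{u\in T_v}
\|\ph_u\|_{\Om_u}^{\de',s_u\la}\,\|f_u\|_\emptyset^{\de',s_u\la}.
\]
We claim that $\psi_v$ is of type $(k_v,a_v)$ for $\Om_v$. Assume this for
the children of $v$, if there are any. The function $f_v$ is of type
$(1,\la\mapsto\|f_v\|_\emptyset^{\de',\la})$ for every d.f.s. By
Lemma~\ref{lmm:3.2}(i), $|\ph_v[\ga]|\le\|\ph_v\|_{\Om_v}^{\de',L(\ga)}$ for
$\ga\in\Ga^K_{\Om_v}$. Since $k_v=1+\sum_{u\in V_v^1}k_u$, it follows that
$\psi_v$ is of type $(k_v,a)$, where
\[
a(\la):=\|\ph_v\|_{\Om_v}^{\de',\la}\,\|f_v\|_\emptyset^{\de',\la}
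\sup_{\sum\la_u\le\la}\ \prod_{u\in V_v^1}a_u(\la_u).
\]
By the definition of $\Delta_{T_v}$ we have $a=a_v$, which proves the claim.
The theorem is the case $v=\hat v$, combined with Lemma~\ref{lmm:3.2}(ii).
\end{proof}

\end{document}
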